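\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NWD}{\mathit{NWD}}
\newcommand{\RAT}{\mathit{RAT}}
\newcommand{\GRAT}{\mathit{GRAT}}
\newcommand{\CRAT}{\mathit{CRAT}}
\newcommand{\play}{\mathit{play}}
\newcommand{\true}{\mathit{true}}
\newcommand{\PR}{\mathcal{PR}}
\newcommand{\strat}{\mathbf{s}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ext}[1]{[\![#1]\!]}
\renewcommand{\phi}{\varphi}

\title{Characterizing Iterated Admissibility in Arbitrary Games\\
Using an ``All I Know'' Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
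\maketitle

\begin{abstract}
Halpern and Pass characterize $k$ rounds of iterated admissibility (IA) by
means of an ``all I know'' operator, in such a way that no strategy is ever
ruled out. Their theorem is for finite games and finite $k$, and in general
their formulas for different values of $k$ contradict each other. We give a
characterization that holds for every game with bounded payoffs, whatever the
size of the strategy sets, and for every ordinal number of rounds. The
formulas are nested, and a single structure serves for all levels at once.
Beliefs are nonstandard probabilities. Lexicographic probability sequences
cannot take their place, even in a countable, compact, continuous game. We
then show that in a finite game ordinary full-support probabilities suffice,
at all levels simultaneously, if ``infinitely more likely'' is replaced by
``more than $K$ times as likely''. This works exactly when $K$ is at least a
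threshold determined by the game. With $d+1$ strategies and a fixed payoff
grid of at least three values, the worst-case threshold is
$d^{(1/2+o(1))d}$.
\end{abstract}

\section{Introduction}

Call a strategy of player $i$ \emph{admissible} with respect to a set $X$ of
profiles of the other players if no mixed strategy does at least as well
against everything in $X$ and strictly better against something in $X$. In a
finite game, these are the best responses to beliefs with support $X$
\cite{Pearce}. Discarding the inadmissible strategies, and repeating with
respect to what is left, gives \emph{iterated admissibility} (IA). The
procedure makes sense however many strategies there are, and many games to
which it is applied, such as auctions and pricing games, have infinitely many.
In such games the deletion may have to be continued transfinitely.

Samuelson \cite{Sam} observed that the reasoning behind IA is at odds with
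itself. The first round asks a player to take every opposing strategy
seriously, and later rounds ask her to disregard some of them. Brandenburger,
Friedenberg, and Keisler \cite{BFK} (henceforth BFK) reconcile the two demands
using \emph{lexicographic probability sequences} (LPSs) \cite{BBD1}, under
which a deleted strategy stays possible but becomes infinitely unlikely. They
characterize each finite number of rounds in complete type structures. They
also show that, degenerate games aside, their condition cannot hold at all
finite levels at once in a complete and continuous structure.

Much later work is concerned with this last point. Keisler and Lee \cite{KL}
obtain all finite levels by giving up continuity. Yang \cite{Yang} and
Catonini and De Vito \cite{CD} do so by weakening BFK's notion of assumption,
and Perea \cite{Perea} does so in finite models. These results all use LPSs.
Barelli and Galanis \cite{BG} use ordinary probabilities supplemented by
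tie-breaking sets, and Ziegler and Zuazo-Garin \cite{ZZ} use sets of
probabilities. If players simply maximize expected utility against one
full-support probability, and this is approximately common knowledge, then the
result is not IA. B\"orgers \cite{Borgers} shows that it is one round of weak
dominance followed by iterated strict dominance.

All these characterizations are for finite games. For arbitrary games, the
epistemic analysis of transfinite deletion has been carried out for strict
dominance and rationalizability \cite{Lipman,AZ}, where it rests on a
monotonicity property that weak dominance lacks. Apt and Simon \cite{AS} study
transfinite deletion of weakly dominated strategies, and Khan, Pedersen, and
Stinchcombe \cite{KPS} apply IA to finite approximations of infinite games.
Neither paper gives epistemic conditions for it. A \emph{single} round is
understood in full generality: Duanmu, Roy, and Schrittesser \cite{DRS} prove
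that, in any statistical decision problem with a convex set of procedures, the
admissible procedures are those that are optimal against a nonstandard prior
giving every parameter positive mass.

Our starting point is the work of Halpern and Pass \cite{HP09,HP19}
(henceforth HP), who describe a player's beliefs by saying that the
rationality of the others is \emph{all she knows}. In \cite{HP19} they
characterize $k$ rounds of IA in a finite game by a formula $\GRAT^k_i$ that
answers Samuelson's objection. It is interpreted either with LPSs or, in an
approximate form, with ordinary probabilities. We strengthen their theorem in
three ways.

First, we remove the finiteness of the game and of the number of rounds.
Theorem~\ref{thm:main} characterizes $\alpha$ rounds of IA for every game with
bounded payoffs and every ordinal $\alpha$, and also the limit of the process.
It makes no topological or measurability assumptions. It uses nonstandard
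probabilities, and Proposition~\ref{pro:lps} shows that no theorem of this
kind is possible with LPSs, not even transfinite ones.

Second, for finite games, we obtain \emph{all levels at once with ordinary
probabilities} (Theorem~\ref{thm:finite}). Each player maximizes expected
utility against a single real-valued belief that gives every opposing profile
positive probability. HP's approximate formulas treat one $k$ at a time, and
need probabilities that tend to $0$ as $k$ grows. The characterizations in
\cite{KL,Yang,CD,Perea} cover all finite levels but need LPSs.

Third, in place of HP's two ``sufficiently small'' parameters we have one
parameter $K$. We show that the characterization holds exactly when $K$
reaches a threshold, and we determine the worst-case growth of that threshold
(Theorem~\ref{thm:size}).

To our knowledge these three results are new. The qualitative idea behind our
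operator is not. Treating the survivors of each round as infinitely more
likely than the other strategies is due to Stahl \cite{Stahl}. In an LPS
structure, our operator with $K=\infty$ is the \emph{cautious belief} of
Catonini and De Vito \cite{CD}, with consistency tested as in HP, and it is
close to Perea's notion of assumption. Thus the case of
Theorem~\ref{thm:main} in which the game is finite is essentially known, as is
the case $\alpha=1$ \cite{DRS}.

\section{Beliefs, Structures, and Admissibility}\label{sec:prelim}

A game $\Gamma$ has players $1,\ldots,n$, where $n\ge2$, nonempty strategy
sets $\Sigma_i$ of any cardinality, and payoff functions
$u_i:\Sigma\to[0,1]$, where $\Sigma=\Sigma_1\times\cdots\times\Sigma_n$. (Any
bounded payoffs can be rescaled to this range.) We write $\Sigma_{-i}$ for the
set of profiles of the players other than $i$, and $X^c$ for the complement of
$X\subseteq\Sigma_{-i}$.

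In an infinite game there is more than one reasonable notion of mixed
strategy, and our results hold for each. Fix a convex set $\Delta_i$ of
probability measures on $\Sigma_i$ that contains the pure strategies and for
which the expected payoffs $u_i(\rho,\tau)$, for $\rho\in\Delta_i$ and
$\tau\in\Sigma_{-i}$, are defined. For example, $\Delta_i$ may consist of the
finitely supported measures or, if payoffs are Borel, of all Borel
probability measures.

\begin{definition}
A strategy $\sigma\in\Sigma_i$ is \emph{weakly dominated with respect to}
$X\subseteq\Sigma_{-i}$ if some $\rho\in\Delta_i$ satisfies
$u_i(\rho,\tau)\ge u_i(\sigma,\tau)$ for all $\tau\in X$, with strict
inequality for at least one $\tau\in X$. Put $\NWD^0_i=\Sigma_i$. Let
$\NWD^{\alpha+1}_i$ consist of the members of $\NWD^\alpha_i$ that are not
weakly dominated with respect to
$\NWD^\alpha_{-i}=\prod_{j\ne i}\NWD^\alpha_j$. At limit ordinals take
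intersections, and let $\NWD^\infty_i$ be the intersection over all ordinals.
\end{definition}

As in \cite{HP19}, the dominating strategy need not itself have survived. In
an infinite game these sets can become empty, and our results cover that case.
Finitely many rounds do not always suffice, nor do $\omega$ rounds.

\begin{example}\label{ex:omega}
Two players each have the strategies $0,1,2,\ldots,a,b$. The payoff from
playing $x$ against $y$ is $1$ if $y$ is an integer and $x=y+1$, or if $x=b$
and $y\in\{a,b\}$. It is $1/2$ if $x=a$ and $y$ is an integer, and $0$
otherwise. Round $k+1$ deletes just $k$. Indeed, $k$ now always earns $0$,
each larger integer and $b$ is the unique best reply to a surviving strategy,
and no mixture other than $a$ earns $1/2$ against infinitely many integers. So
$\NWD_i^\omega=\{a,b\}$, while $\NWD_i^{\omega+1}=\{b\}$.
\end{example}

A \emph{belief} on a set $Z$ is an $\R$-linear map $\mu$ from the bounded real
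functions on $Z$ to an ordered field containing $\R$, such that $\mu(1)=1$ and
$\mu(f)\ge0$ whenever $f\ge0$. We think of $\mu(f)$ as the expectation of $f$.
We write $\mu(A)$ for the expectation of the indicator of $A$, and $\mu(z)$
for $\mu(\{z\})$. The belief is \emph{real} if the field is $\R$. On a finite
set, a real belief is an ordinary probability distribution. An LPS
$(\mu_0,\ldots,\mu_m)$ on a finite set can be identified with the belief
$\sum_l t^l\mu_l/\sum_l t^l$, where $t$ is a positive infinitesimal; comparing
expectations then amounts to comparing them lexicographically. A strategy
$\sigma\in\Sigma_i$ is a \emph{best response} to a belief $\nu$ on
$\Sigma_{-i}$ if $\nu(u_i(\sigma,\cdot))\ge\nu(u_i(\rho,\cdot))$ for all
$\rho\in\Delta_i$.

A \emph{structure} for $\Gamma$ is a tuple
$M=(\Omega,\strat,\PR_1,\ldots,\PR_n)$, where $\strat:\Omega\to\Sigma$ and
each $\PR_i(\omega)$ is a belief on $\Omega$. We require $\PR_i(\omega)$ to
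give probability $1$ to the set of states at which $i$ has the same strategy
and belief as at $\omega$. The \emph{marginal} of $\PR_i(\omega)$ is the
belief $f\mapsto\PR_i(\omega)(f\circ\strat_{-i})$ on $\Sigma_{-i}$. If all
beliefs are real, $M$ is a \emph{probability structure}. The finite LPS
structures and finite probability structures of \cite{HP19} are special cases.

Negation and (possibly infinite) conjunction have their usual meaning, and
$\ext\phi$ is the set of states of $M$ where $\phi$ holds. For a belief $\mu$
on $\Omega$, we abbreviate $\mu(\ext\phi)$ to $\mu(\phi)$. Following HP, we
put
\begin{itemize}
\item $(M,\omega)\models\play_{-i}(\tau)$ if $\strat_{-i}(\omega)=\tau$;
\item $(M,\omega)\models\RAT_i$ if $\strat_i(\omega)$ is a best response to
the marginal of $\PR_i(\omega)$;
\item $(M,\omega)\models\Diamond\phi$ if $\phi$ holds at some state of some
structure for $\Gamma$.
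\end{itemize}
A profile $\tau\in\Sigma_{-i}$ is \emph{consistent with} $\phi$ if
$\Diamond(\phi\land\play_{-i}(\tau))$ holds. Given formulas $\phi_j$, one for
each player, $\phi_{-i}$ stands for $\bigwedge_{j\ne i}\phi_j$.

\section{The Halpern--Pass Characterization of IA}\label{sec:hp}

In this section $\Gamma$ is finite and $\mu=\PR_i(\omega)$. In \cite{HP09},
all $i$ knows is $\phi$ if $\mu(\phi)=1$ and every profile consistent with
$\phi$ has positive probability.\footnote{HP define their operators relative
to a language. We use the language that describes the opponents' strategy
profiles.} In \cite{HP19}, the single formula is replaced by a list
$\phi_1,\ldots,\phi_\ell$ of fallback hypotheses. Let
$\theta_h=\neg\phi_1\land\cdots\land\neg\phi_{h-1}$. The approximate operator
$O_i^{\delta,\epsilon}(\phi_1,\ldots,\phi_\ell)$ requires, for each
$h\le\ell$, that
\begin{equation}\label{eq:hp}
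\mu(\theta_h)>0,\qquad \mu(\neg\phi_h\mid\theta_h)\le\delta,\qquad
\mu(\play_{-i}(\tau)\mid\theta_h)\ge\epsilon
\end{equation}
for all $\tau$ consistent with $\theta_h\land\phi_h$. Under the identification
of LPSs with beliefs, the LPS operator $O_i(\phi_1,\ldots,\phi_\ell)$ says
that (\ref{eq:hp}) holds for some infinitesimal $\delta$ and some real
$\epsilon>0$. The formula $\GRAT_i^0$ is $\true$, and $\GRAT_i^{k+1}$ is
\[
\RAT_i\land O_i(\GRAT^k_{-i},\ldots,\GRAT^0_{-i}).
\]
Using $O_i^{\delta,\epsilon}$ instead gives $\GRAT_i^{k,\delta,\epsilon}$.

\begin{theorem}[{\cite[Theorems 4.1 and 5.1]{HP19}}]\label{thm:hp}
Let $\Gamma$ and $k$ be finite. Then $\sigma\in\NWD^k_i$ iff $i$ plays
$\sigma$ at a state of a finite LPS structure where $\GRAT^k_i$ holds.
Moreover, every $\tau\in\NWD^k_{-i}$ is consistent with $\GRAT^k_{-i}$. For
every sufficiently small $\epsilon>0$ there is a $\delta>0$ such that both
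statements hold for $\GRAT^{k,\delta,\epsilon}$ and finite probability
structures.
\end{theorem}

These formulas do not pass to a limit. HP show that if two players have weakly
dominated strategies, then no state satisfies $\GRAT_i^k$ for two different
positive values of $k$. As for the approximate version, (\ref{eq:hp}) shows
that $\GRAT_i^{k+1,\delta,\epsilon}$ forces some event to have probability in
$(0,\delta^k]$. So for $\delta<1$, no finite probability structure serves for
all $k$, even if the deletion stops after one round. We use
Theorem~\ref{thm:hp} only for the comparison in
Proposition~\ref{pro:compare}.

\section{A Characterization of IA in Arbitrary Games}\label{sec:main}

The obstacle is that (\ref{eq:hp}) makes every fallback hypothesis occupy a
layer of probability of its own. We drop this requirement, and compare each
way in which $\phi$ can be true directly with its being false.

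Let $x,y\ge0$ be elements of an ordered field containing $\R$. For real
$K\ge0$, write $x\succ_K y$ if $x>Ky$. Write $x\succ_\infty y$ if $x>ry$ for
every real $r\ge0$. For $K\in[0,\infty]$ and $\mu=\PR_i(\omega)$, define
\[
(M,\omega)\models O^K_i\phi\quad\text{iff}\quad
\mu(\phi\land\play_{-i}(\tau))\succ_K\mu(\neg\phi)
\ \text{ for all $\tau$ consistent with $\phi$.}
\]
We read this as ``all $i$ knows, at odds $K$, is $\phi$''. If $\mu$ is real
and $\phi$ is satisfiable, $O_i^\infty\phi$ is exactly the operator of
\cite{HP09}. For every $K$, the formula $O^K_i\true$ says that each opposing
profile has positive probability.

Define $\CRAT^\alpha_i(K)$, where $C$ stands for ``cumulative'', by recursion
on the ordinal $\alpha$. The formula $\CRAT^0_i(K)$ is $\true$, and for
$\alpha\ge1$, the formula $\CRAT^\alpha_i(K)$ is
\[
\RAT_i\land\bigwedge_{\beta<\alpha}O^K_i\bigl(\CRAT^\beta_{-i}(K)\bigr).
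\]
We say that $\CRAT_i^\infty(K)$ holds if $\CRAT_i^\alpha(K)$ holds for every
ordinal $\alpha$.\footnote{Although $\Diamond$ ranges over a proper class,
this is an ordinary transfinite recursion. Truth at level $\alpha$ in a given
structure depends only on that structure and on the \emph{sets} of profiles
consistent with the formulas of lower level.} Each level implies all the lower
ones. Thus a player at a high level keeps every belief that justified her
choice at a lower level, and, because of the conjunct with $\beta=0$, she
rules out no strategy. This is how Samuelson's objection is met.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any game with bounded payoffs, and let $\alpha$ be an ordinal
or $\infty$. The following are equivalent for $\sigma\in\Sigma_i$:
\begin{itemize}
\item[(a)] $\sigma\in\NWD^\alpha_i$;
\item[(b)] there are a structure $M$ for $\Gamma$ and a state $\omega$ with
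$\strat_i(\omega)=\sigma$ and $(M,\omega)\models\CRAT^\alpha_i(\infty)$.
\end{itemize}
In addition, there is a single structure $\bar M$, with $\Omega=\Sigma$ and
$\strat$ the identity, such that for all $\alpha$, $i$, and
$\vec\sigma\in\Sigma$, we have
$(\bar M,\vec\sigma)\models\CRAT^\alpha_i(\infty)$ iff
$\sigma_i\in\NWD^\alpha_i$.
\end{theorem}

All proofs are in the appendix. We state here the main step, which involves no
higher-order beliefs. For an ordinal $\alpha\ge1$, say that a belief $\nu$ on
$\Sigma_{-i}$ \emph{$(\alpha,K)$-justifies} $\sigma\in\Sigma_i$ if $\sigma$ is
a best response to $\nu$ and
\begin{equation}\label{eq:just}
\nu(\tau)\succ_K\nu\bigl((\NWD^\beta_{-i})^c\bigr)\qquad
\text{for all $\beta<\alpha$ and all $\tau\in\NWD^\beta_{-i}$.}
\end{equation}

\begin{proposition}\label{pro:just}
Let $\sigma\in\Sigma_i$.
\begin{itemize}
\item[(a)] There is one belief that $(\alpha,\infty)$-justifies $\sigma$ for
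every $\alpha\ge1$ such that $\sigma\in\NWD^\alpha_i$.
\item[(b)] If $\Gamma$ is finite and $K$ is real, there is one real belief
that $(\alpha,K)$-justifies $\sigma$ for every $\alpha\ge1$ such that
$\sigma\in\NWD^\alpha_i$.
\item[(c)] If some belief $(\alpha,\infty)$-justifies $\sigma$, then
$\sigma\in\NWD^\alpha_i$.
\end{itemize}
\end{proposition}

In a finite game one gets such a belief by stacking the beliefs that Pearce's
lemma supplies for the successive rounds, with the last round on top. In
general there may be no last round, and Pearce's lemma is false. We instead
satisfy finitely many of the constraints at a time and pass to an ultrapower.
The resulting belief need not come from an LPS, and this cannot be avoided.

\begin{proposition}\label{pro:lps}
There is a two-player game with countable compact metric strategy spaces and
continuous payoffs, and a strategy $\sigma\in\NWD_1^\infty$, with the
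following property. Let $(\mu_\gamma)_{\gamma<\lambda}$ be any well-ordered
sequence of real, finitely additive probabilities on $\Sigma_2$ that has full
support, even just in the sense that each isolated point has positive
probability at some level. Then $\sigma$ is not a lexicographic best response
to $(\mu_\gamma)_{\gamma<\lambda}$.
\end{proposition}

The conditions in \cite{BFK,KL,Yang,CD,Perea}, and $\GRAT^k_i$ for $k\ge1$,
all require a lexicographic best response to an LPS with full support on
strategies. So none of those characterizations extends to this game, even for
one round. Halpern \cite{Hal} showed that nonstandard probabilities are more
general than LPSs on infinite spaces. Proposition~\ref{pro:lps} shows that IA
needs the extra generality.

\section{Using Finite Odds and Probability Structures}\label{sec:finite}

In a finite game, infinitesimals can be eliminated altogether, and the
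infinite levels are not lost in doing so.

\begin{theorem}\label{thm:finite}
For every finite game $\Gamma$ there is a real number $\kappa(\Gamma)\ge0$
with the following property. If $\kappa(\Gamma)\le K<\infty$ and $\alpha$ is
an ordinal or $\infty$, then the following are equivalent:
\begin{itemize}
\item[(a)] $\sigma\in\NWD^\alpha_i$;
\item[(b)] $i$ plays $\sigma$ at a state of a finite probability structure
where $\CRAT^\alpha_i(K)$ holds;
\item[(c)] $i$ plays $\sigma$ at a state of some structure where
$\CRAT^\alpha_i(K)$ holds.
\end{itemize}
In addition, there is a single probability structure $\bar M^K$, with
$\Omega=\Sigma$ and $\strat$ the identity, such that for all $\alpha$, $i$,
and $\vec\sigma$, we have $(\bar M^K,\vec\sigma)\models\CRAT^\alpha_i(K)$ iff
$\sigma_i\in\NWD_i^\alpha$.

The threshold is exact: if $0\le K<\kappa(\Gamma)$, then (b) holds and (a)
fails for some $i$, some $\sigma$, and some finite $\alpha$.
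\end{theorem}

In particular, at every profile that survives IA, all players satisfy all
levels of the condition at once, and they do so with ordinary full-support
beliefs. This does not conflict with B\"orgers's theorem. Approximate belief
in rationality allows a player to find some rational strategy of an opponent
even less likely than the opponent's being irrational, and $O_i^K$ forbids
this.

How long must the odds be? For integers $d\ge1$ and $U\ge2$, let $\kappa(d,U)$
be the supremum of $\kappa(\Gamma)$ over the finite games with payoffs in
$\{0,1/U,\ldots,1\}$ in which $\min(|\Sigma_i|,|\Sigma_{-i}|)\le d+1$ for each
$i$. Let $\chi(d)$ be the largest absolute value of an entry of the inverse of
an invertible $d\times d$ matrix of $0$s and $1$s. Alon and V\~u \cite{AV}
proved that $\chi(d)=d^{(1/2+o(1))d}$.

\begin{theorem}\label{thm:size}
For all $d\ge1$ and $U\ge2$,
\[
\max\bigl\{\chi(d),\lfloor U/2\rfloor^d\bigr\}\ \le\ \kappa(d,U)\ \le\
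(U\sqrt d)^d .
\]
Hence $\kappa(d,U)=d^{(1/2+o(1))d}$ for fixed $U$, and
$\kappa(d,U)=\Theta(U^d)$ for fixed $d$.
\end{theorem}

The upper bound does not depend on the number of players or the number of
rounds. The lower bound already arises with two players and two rounds. It
shows that no finite $K$ works for all games. (Ill-conditioned matrices were
used for a related purpose, bounding the probabilities needed by optimal
strategies in zero-sum games, by Hansen et al.\ \cite{HIPT}.)

Theorem~\ref{thm:finite} can also be stated within the usual universal type
structure, with no appeal to other structures.

\begin{corollary}\label{cor:universal}
Let $\Gamma$ be finite, let $\kappa(\Gamma)\le K<\infty$, and let $M^u$ be the
universal type structure of ordinary Borel beliefs over strategies \cite{MZ}.
Read $\Diamond\phi$ as ``$\phi$ holds somewhere in $M^u$''. Then, for
$\alpha\le\omega$, the strategies that $i$ plays at states of $M^u$ satisfying
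$\CRAT^\alpha_i(K)$ are exactly those in $\NWD^\alpha_i$.
\end{corollary}

The structure $M^u$ is complete, continuous, and compact. No lexicographic
type structure that includes LPSs of all finite lengths can have all three
properties \cite{CD}.

Finally, our conditions ask no more of the players than HP's do. So in the
direction from beliefs to behavior, we reach the same conclusion from a weaker
hypothesis.

\begin{proposition}\label{pro:compare}
In a finite game, $\GRAT^k_i$ implies $\CRAT^k_i(\infty)$. If
Theorem~\ref{thm:hp} holds for $(\delta,\epsilon)$ at all levels up to $k$,
and $\kappa(\Gamma)\le K<\epsilon/\delta-1$, then
$\GRAT^{k,\delta,\epsilon}_i$ implies $\CRAT^k_i(K)$.
\end{proposition}

\section{Discussion}

One family of formulas characterizes IA in all games with bounded payoffs, and
what varies from game to game is how finely the players must be able to
discriminate. In a finite game, real probabilities and finite odds suffice,
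and the odds required can be superexponential in the number of strategies. In
an infinite game, even well-ordered hierarchies of real probabilities may be
too coarse.

Our results have limits. Boundedness of payoffs is used in
Proposition~\ref{pro:just}(c), where it ensures that an infinitely unlikely
event has a negligible effect on expected utility. The beliefs that we
construct for infinite games are only finitely additive, and their existence
rests on an ultrafilter. It would be interesting to identify the infinite
games for which LPSs are enough. We have considered only the language that
describes strategies, and not the richer languages of \cite{HP09}. We have
also not addressed HP's question of whether extensive-form rationalizability
has a characterization of this kind.

\appendix
\section{Proofs}

When the player $i$ is understood, we write $X_\beta$ for $\NWD^\beta_{-i}$.
If $\sigma\notin\NWD_i^\alpha$, then the first ordinal at which $\sigma$ is
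absent is a successor, so $\sigma\in\NWD^\beta_i\setminus\NWD^{\beta+1}_i$ for
some $\beta<\alpha$. We use this without further comment.

\subsection{Justifying beliefs}

We need the following separation theorem \cite[Theorem 20.2]{Rock}. Let $P$
and $C$ be nonempty convex subsets of $\R^m$, with $P$ polyhedral. If $P$ does
not meet the relative interior of $C$, then there is a hyperplane that
separates $P$ from $C$ and does not contain $C$.

Our first lemma is the finite core of the one-round result of \cite{DRS}. We
give a direct proof.

\begin{lemma}\label{lem:one}
Suppose that $\sigma\in\Sigma_i$ is not weakly dominated with respect to $X$.
Let $F\subseteq\Delta_i$ and $G\subseteq X$ be finite and nonempty. Then there
is a finitely supported real probability $p$ on $X$, positive at each point of
$G$, against which $\sigma$ does at least as well as every $\rho\in F$.
\end{lemma}

\begin{proof}
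For $\tau\in X$, let
$v(\tau)=(u_i(\sigma,\tau)-u_i(\rho,\tau))_{\rho\in F}\in\R^F$. Let $C$ be the
set of finite nonnegative combinations of these vectors, and let $P$ be the
nonnegative orthant.

Suppose that $P$ misses the relative interior of $C$. Both sets contain $0$,
so the separating hyperplane passes through $0$. Thus there is a vector
$x\ne0$ with $x\cdot z\ge0$ on $P$ and $x\cdot z\le0$ on $C$, where the latter
inequality is sometimes strict. So $x\ge0$, and $x\cdot v(\tau)\le0$ for all
$\tau\in X$, strictly for some $\tau$. The mixture of the members of $F$ with
weights proportional to $x$ belongs to $\Delta_i$ and weakly dominates
$\sigma$ with respect to $X$, a contradiction.

Hence some $z\ge0$ lies in the relative interior of $C$. The vector
$w=\sum_{\tau\in G}v(\tau)$ lies in the span of $C$, which is also its affine
hull, so $z-tw\in C$ for some $t>0$. Therefore $z=\sum_\tau q(\tau)v(\tau)$
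for a finitely supported $q\ge0$ on $X$ with $q\ge t$ on $G$. Normalizing $q$
gives $p$.
\end{proof}

The next step combines finitely many rounds, using rapidly increasing weights
as in \cite{BBD2,HP19}.

\begin{lemma}\label{lem:chain}
Let $\mathcal Y$ be a finite chain of subsets of $\Sigma_{-i}$ that includes
$\Sigma_{-i}$, and suppose that $\sigma$ is not weakly dominated with respect
to any member of $\mathcal Y$. Let $F\subseteq\Delta_i$ and
$G\subseteq\Sigma_{-i}$ be finite and nonempty, and let $r\ge0$ be real. Then
there is a finitely supported real probability $p$ on $\Sigma_{-i}$ against
which $\sigma$ does at least as well as every $\rho\in F$, and such that
$p(\tau)>r\,p(Y^c)$ for all $Y\in\mathcal Y$ and $\tau\in G\cap Y$.
\end{lemma}

\begin{proof}
Let $\Sigma_{-i}=Y_0\supset\cdots\supset Y_m$ be the members of $\mathcal Y$
that meet $G$. Apply Lemma~\ref{lem:one} to $Y_l$, $F$, and $G\cap Y_l$ to get
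$p_l$. Let $a>0$ be the least of the numbers $p_l(\tau)$ with $l\le m$ and
$\tau\in G\cap Y_l$. Successively choose $c_0,\ldots,c_m>0$ with
$c_la>r\sum_{h<l}c_h$. Put $c=\sum_lc_l$ and $p=\sum_lc_lp_l/c$. The payoff
inequalities hold for each $p_l$, and so for $p$. Since $p_h(Y_l^c)=0$ for
$h\ge l$, each $\tau\in G\cap Y_l$ satisfies
\[
p(\tau)\ \ge\ c_la/c\ >\ r\sum_{h<l}c_h/c\ \ge\ r\,p(Y_l^c).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:just}]
If $\sigma\notin\NWD^1_i$, any real belief will do for (a) and (b). Otherwise,
let $\mathcal X=\{X_\beta:\sigma\in\NWD_i^{\beta+1}\}$. This is a chain that
includes $\Sigma_{-i}$, and $\sigma$ is not weakly dominated with respect to
any of its members. If $\sigma\in\NWD_i^\alpha$ and $\beta<\alpha$, then
$X_\beta\in\mathcal X$. So it suffices to find a belief $\nu$ to which
$\sigma$ is a best response and such that $\nu(\tau)\succ_K\nu(Y^c)$ for all
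$Y\in\mathcal X$ and $\tau\in Y$, with $K=\infty$ in the case of (a).

For (b), apply Lemma~\ref{lem:chain} with $\mathcal Y=\mathcal X$,
$F=\Sigma_i$, $G=\Sigma_{-i}$, and $r=K$.

For (a), let $T$ be the set of tuples $t=(\mathcal Y,F,G,r)$ as in
Lemma~\ref{lem:chain} with $\mathcal Y\subseteq\mathcal X$, and choose a
probability $p_t$ for each. Order $T$ by inclusion in the first three
coordinates and by size in the fourth. This order is directed, so some
ultrafilter $\mathcal U$ on $T$ contains every tail $\{t':t'\ge t\}$. The
ultrapower $\R^T/\mathcal U$ is an ordered field containing $\R$. In it, a
weak or strict inequality holds iff it holds on a set of coordinates that
belongs to $\mathcal U$. Let $\nu(f)$ be the class of
\[
\Bigl(\sum_\tau p_t(\tau)f(\tau)\Bigr)_{t\in T}.
\]
Then $\nu$ is linear, positive, and normalized, so it is a belief. For
$\rho\in\Delta_i$, the inequality
$\nu(u_i(\sigma,\cdot))\ge\nu(u_i(\rho,\cdot))$ holds in every coordinate with
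$\rho\in F$, and hence on a tail. For $Y\in\mathcal X$, $\tau\in Y$, and real
$r_0\ge0$, the inequality $\nu(\tau)>r_0\,\nu(Y^c)$ holds in every coordinate
with $Y\in\mathcal Y$, $\tau\in G$, and $r\ge r_0$, and hence on a tail. So
$\nu$ is as required.

For (c), suppose that $\nu$ $(\alpha,\infty)$-justifies $\sigma$ and that
$\sigma\in\NWD^\beta_i\setminus\NWD^{\beta+1}_i$ with $\beta<\alpha$. Let
$\rho$ weakly dominate $\sigma$ with respect to $X_\beta$, and put
$f=u_i(\rho,\cdot)-u_i(\sigma,\cdot)$. Choose $\tau\in X_\beta$ with
$f(\tau)>0$. Since $f\ge0$ on $X_\beta$ and $f\ge-1$ everywhere,
\[
\nu(f)\ \ge\ f(\tau)\,\nu(\tau)-\nu(X_\beta^c).
\]
The right side is positive, by (\ref{eq:just}) with $r=1/f(\tau)$. So $\sigma$
is not a best response to $\nu$, a contradiction.
\end{proof}

\subsection{From justifying beliefs to structures}

Say that $K$ is \emph{safe for} an ordinal $\alpha\ge1$ if, for each $i$,
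every strategy of $i$ that is $(\alpha,K)$-justified by some belief is in
$\NWD^\alpha_i$. Say that $K$ is \emph{safe} if it is safe for all such
$\alpha$.

Regard the strategy sets as disjoint, and suppose that we are given a belief
$\nu_\sigma$ on $\Sigma_{-j}$ for each player $j$ and each
$\sigma\in\Sigma_j$. Let $M(\nu)$ have $\Omega=\Sigma$, $\strat$ the identity,
and
\[
\PR_j(\vec\sigma)(f)=\nu_{\sigma_j}\bigl(f(\sigma_j,\cdot)\bigr).
\]
This belief depends only on $\sigma_j$ and gives probability $1$ to
$\{\sigma_j\}\times\Sigma_{-j}$, so $M(\nu)$ is a structure. The marginal of
$\PR_j(\vec\sigma)$ is $\nu_{\sigma_j}$.

\begin{lemma}\label{lem:transfer}
Let $\alpha\ge1$ and $K\in[0,\infty]$. Suppose that, whenever
$1\le\beta<\alpha$, the value $K$ is safe for $\beta$, and $\nu_\sigma$
$(\beta,K)$-justifies $\sigma$ for all $j$ and all $\sigma\in\NWD^\beta_j$.
Then, for all $i$ and all $\gamma$ with $1\le\gamma\le\alpha$:
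\begin{itemize}
\item[(i)] in every structure $M$, if $(M,\omega)\models\CRAT^\gamma_i(K)$,
then the marginal of $\PR_i(\omega)$ $(\gamma,K)$-justifies
$\strat_i(\omega)$;
\item[(ii)] $(M(\nu),\vec\sigma)\models\CRAT_i^\gamma(K)$ iff $\nu_{\sigma_i}$
$(\gamma,K)$-justifies $\sigma_i$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $\gamma$, for all players simultaneously, and omit $K$
from the formulas. Let $\beta<\gamma$. We claim that
\begin{itemize}
\item[(1)] in every structure, $\ext{\CRAT^\beta_{-i}}\subseteq
\{\omega:\strat_{-i}(\omega)\in X_\beta\}$;
\item[(2)] in $M(\nu)$, $\ext{\CRAT^\beta_{-i}}=\Sigma_i\times X_\beta$.
\end{itemize}
Both are trivial if $\beta=0$. Otherwise, (1) follows from (i) at level
$\beta$ and the safety of $K$ for $\beta$. Claim (2) then follows from (1),
from (ii) at level $\beta$, and from the hypothesis on the beliefs
$\nu_\sigma$. Together, (1) and (2) give
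\begin{itemize}
\item[(3)] the profiles consistent with $\CRAT^\beta_{-i}$ are exactly those
in $X_\beta$.
\end{itemize}

For (i), let $\mu=\PR_i(\omega)$ have marginal $\mu'$. Since $\RAT_i$ holds,
$\strat_i(\omega)$ is a best response to $\mu'$. If $\beta<\gamma$ and
$\tau\in X_\beta$, then by (3), the definition of $O^K_i$, and (1),
\[
\mu'(\tau)\ \ge\ \mu(\CRAT^\beta_{-i}\land\play_{-i}(\tau))\ \succ_K\
\mu(\neg\CRAT^\beta_{-i})\ \ge\ \mu'(X_\beta^c).
\]
This gives (\ref{eq:just}).

For (ii), note that in $M(\nu)$ the two outer inequalities in this display are
equalities, by (2). So, by (3), $O^K_i(\CRAT^\beta_{-i})$ holds at
$\vec\sigma$ iff $\nu_{\sigma_i}$ satisfies (\ref{eq:just}) for that $\beta$.
Also, $\RAT_i$ holds at $\vec\sigma$ iff $\sigma_i$ is a best response to
$\nu_{\sigma_i}$.
\end{proof}

The only property of $\Diamond$ used here is that the states of $M(\nu)$ are
among those over which it ranges. In particular, Theorem~\ref{thm:finite} is
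unchanged if $\Diamond$ ranges only over finite probability structures.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{pro:just}(c), $K=\infty$ is safe. Take the beliefs
$\nu_\sigma$ from Proposition~\ref{pro:just}(a), and let $\bar M=M(\nu)$. The
hypotheses of Lemma~\ref{lem:transfer} then hold for every $\alpha\ge1$.

Let $\alpha\ge1$ be an ordinal. Part (i) of the lemma and safety show that (b)
implies (a). If $\sigma_i\in\NWD^\alpha_i$, then $\nu_{\sigma_i}$
$(\alpha,\infty)$-justifies $\sigma_i$, so part (ii) gives
$(\bar M,\vec\sigma)\models\CRAT^\alpha_i(\infty)$ for every profile
$\vec\sigma$ with that $i$th component. This proves that (a) implies (b), and
it proves the claim about $\bar M$. The case $\alpha=0$ is trivial. The case
$\alpha=\infty$ follows from the others, since $\bar M$ does not depend on
$\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:lps}]
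Let both strategy sets be $\{1,2,\ldots\}\cup\{\star\}$, the one-point
compactification of the positive integers. Let $u_2$ be constant. For each
integer $m$, let
\[
u_1(m,m)=\frac12+\frac1{2m},\qquad u_1(m,m+1)=\frac12-\frac1{2m},
\]
and let $u_1=1/2$ elsewhere. These payoffs are continuous. Take
$\sigma=\star$.

For any countably additive mixed strategy $\rho$, the series
$\sum_{l\ge1}(u_1(\rho,l)-1/2)$ converges absolutely and has sum $0$, and
$u_1(\rho,\star)=1/2$. So $\rho$ does not weakly dominate $\sigma$ with
respect to $\Sigma_2$. No strategy of player 2 is ever deleted, so
$\sigma\in\NWD_1^\infty$.

Now let $\gamma$ be least such that $\mu_\gamma$ gives some integer positive
probability. Since $\sum_l\mu_\gamma(l)\le1$, there is an $m$ with
$\mu_\gamma(m)>\mu_\gamma(m+1)$. At a level $\gamma'$, the advantage of $m$
over $\sigma$ is $(\mu_{\gamma'}(m)-\mu_{\gamma'}(m+1))/(2m)$. This is $0$ for
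$\gamma'<\gamma$ and positive for $\gamma'=\gamma$. So $m$ is
lexicographically better than $\sigma$.
\end{proof}

\subsection{Finite games}

From now on $\Gamma$ is finite.

\begin{lemma}\label{lem:gap}
Let $\sigma\in\Sigma_i$, and let $f$ be a nonnegative linear combination of
the functions $u_i(\rho,\cdot)-u_i(\sigma,\cdot)$, for $\rho\in\Sigma_i$.
Suppose that $f\ge0$ on $X_\beta$, that $g=\sum_{\tau\in X_\beta}f(\tau)>0$,
and that $f\ge-L$ on $X_\beta^c$, where $L\ge0$. If $L/g\le K<\infty$ and
$\alpha>\beta$, then no belief $(\alpha,K)$-justifies $\sigma$.
\end{lemma}

\begin{proof}
If $\nu$ did, then $\nu(f)\le0$, because $\sigma$ is a best response. But by
(\ref{eq:just}),
\[
\nu(f)\ \ge\ \sum_{\tau\in X_\beta}f(\tau)\nu(\tau)-L\,\nu(X_\beta^c)\ >\
(Kg-L)\,\nu(X_\beta^c)\ \ge\ 0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We first show that the safe real numbers form a ray $[\kappa(\Gamma),\infty)$.
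Raising $K$ makes (\ref{eq:just}) harder to satisfy, so every number above a
safe number is safe. Each of the finitely many deleted strategies has a
function $f$ as in Lemma~\ref{lem:gap}, obtained from the mixture that
dominates it. So all sufficiently large $K$ are safe.

Suppose that $K$ is not safe for $\alpha$, so that some
$\sigma\notin\NWD^\alpha_i$ is $(\alpha,K)$-justified. Being an
$(\alpha,K)$-justifying belief for $\sigma$ is expressed by finitely many weak
and strict linear inequalities, with real coefficients, in the unknowns
$\nu(\tau)$. By Fourier--Motzkin elimination, such a system has a real
solution if it has a solution in an ordered field containing $\R$. So $\sigma$
is $(\alpha,K)$-justified by a real belief. The inequalities that involve $K$
are strict, so the same belief works for slightly larger $K$. Thus there is no
largest unsafe number, and the safe numbers form a closed ray. This defines
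$\kappa(\Gamma)$.

Let $K\ge\kappa(\Gamma)$. Take the real beliefs $\nu_\sigma$ from
Proposition~\ref{pro:just}(b), and let $\bar M^K=M(\nu)$. As in the proof of
Theorem~\ref{thm:main}, Lemma~\ref{lem:transfer} shows that (c) implies (a)
and that $\bar M^K$ has the stated property. Hence (a) implies (b), and (b)
trivially implies (c).

Now let $K<\kappa(\Gamma)$, and let $\alpha$ be least such that $K$ is not
safe for $\alpha$. This $\alpha$ is finite, since every deleted strategy is
deleted in a finite round and an $(\alpha,K)$-justifying belief is
$(\beta,K)$-justifying for $1\le\beta\le\alpha$. Choose
$\sigma\notin\NWD^\alpha_i$ and a real belief $\nu_\sigma$ that
$(\alpha,K)$-justifies it. For all other strategies, take the beliefs from
Proposition~\ref{pro:just}(b). The hypotheses of Lemma~\ref{lem:transfer} hold
for $\alpha$. By part (ii), $\CRAT^\alpha_i(K)$ holds at the states of the
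finite probability structure $M(\nu)$ where $i$ plays $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
\emph{Upper bound.} Let $\sigma\in\NWD^\beta_i\setminus\NWD^{\beta+1}_i$. It
suffices to find an $f$ as in Lemma~\ref{lem:gap} with
$L/g\le(U\sqrt d)^d$. If $X_\beta=\Sigma_{-i}$, we can take $L=0$, so assume
otherwise. For $\tau\in\Sigma_{-i}$ and $\rho\in\Sigma_i\setminus\{\sigma\}$,
let
\[
A_{\tau\rho}=U\bigl(u_i(\rho,\tau)-u_i(\sigma,\tau)\bigr),
\]
an integer of absolute value at most $U$. The cone
\[
\{x\ge0:(Ax)_\tau\ge0\text{ for all }\tau\in X_\beta\}
\]
is polyhedral and pointed, so it is generated by its extreme rays. Since
$\sigma$ is weakly dominated, the linear function
$\sum_{\tau\in X_\beta}(Ax)_\tau$ is positive somewhere on the cone, and hence
at some $x$ on an extreme ray.

Let $S$ be the support of $x$, and let $m=|S|$. By extremality, there are
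$m-1$ profiles $\tau\in X_\beta$ with $(Ax)_\tau=0$ whose rows, restricted to
$S$, form a matrix $A'$ of rank $m-1$. There is also a profile in $X_\beta$
with $(Ax)_\tau>0$, and a profile outside $X_\beta$. So
$m+1\le|\Sigma_{-i}|$. Also $m+1\le|\Sigma_i|$, and therefore $m\le d$.

The restriction of $x$ to $S$ spans the kernel of $A'$. By Cramer's rule, we
can scale $x$ by a positive factor so that, up to a common sign, its entries
on $S$ are the maximal minors of $A'$ with alternating signs. (If $m=1$, the
single entry is $1$.) Then each $(Ax)_\tau$ is, up to sign, the determinant of
$A'$ with row $\tau$ appended. It is thus an integer, and by Hadamard's
inequality its absolute value is at most $(U\sqrt m)^m$. So $f=Ax$ has $g\ge1$
and allows $L=(U\sqrt d)^d$.

\emph{Lower bound.} Put $V=\lfloor U/2\rfloor$. Let $B$ be an invertible
$d\times d$ integer matrix with entries in $[-V,V]$, and let
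$H=|(B^{-1})_{pq}|>0$. We construct a game with $\kappa(\Gamma)\ge VH$.
Changing the signs of columns of $B$ changes the signs of the corresponding
rows of $B^{-1}$. So we may assume that $x=B^{-1}e_q\ge0$, and then
$(B^{-1})_{pq}=H$.

Player 1 has the $d+1$ strategies $\sigma,\rho_1,\ldots,\rho_d$. Player 2 has
$2d$ strategies: $q^+$, a pair $l^+,l^-$ for each $l\in\{1,\ldots,d\}$ other
than $q$, and one more strategy $b$. Player 2 gets $0$ if she plays $b$ and
$1$ otherwise, so $X_1=\NWD^1_2=\Sigma_2\setminus\{b\}$. Let
$u_1(\sigma,\tau)=V/U$ and $u_1(\rho_r,\tau)=(V+D_{\tau r})/U$, where
\[
D_{q^+r}=B_{qr},\qquad D_{l^\pm r}=\pm B_{lr},\qquad D_{br}=-V.
\]
All payoffs lie in $\{0,1/U,\ldots,1\}$. Since $Bx=e_q$, the mixture of the
$\rho_r$ with weights proportional to $x$ ties with $\sigma$ against each
$l^\pm$ with $l\ne q$, and beats it against $q^+$. So
$\sigma\notin\NWD_1^2$.

Let $y_l=(B^{-1})_{pl}$, so that $y_q=H$ and $\sum_ly_lB_{lr}$ is $1$ if $r=p$
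and $0$ otherwise. Define weights
\[
w(q^+)=H,\qquad w(l^\pm)=H+\max(\pm y_l,0)\ \ (l\ne q),\qquad w(b)=1/V.
\]
Then $w(l^+)-w(l^-)=y_l$, so for each $r$,
\[
\sum_\tau w(\tau)D_{\tau r}=\sum_ly_lB_{lr}-1\le0 .
\]
Thus $\sigma$ is a best response to the probability $\nu$ proportional to $w$.
This probability has full support, and $\nu(\tau)\ge VH\,\nu(b)$ for all
$\tau\in X_1$. So $\nu$ $(2,K)$-justifies $\sigma$ for every $K<VH$, and no
such $K$ is safe. Hence $\kappa(\Gamma)\ge VH$.

A suitable matrix of $0$s and $1$s gives $H=\chi(d)$. The matrix with $1$ on
the diagonal, $-V$ just above it, and $0$ elsewhere has
$(B^{-1})_{1d}=V^{d-1}$. These choices give the two lower bounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
A state of $M^u$ specifies a strategy and a belief hierarchy for each player.
By induction on $\alpha\le\omega$, the sets $\ext{\CRAT^\alpha_i(K)}$ are
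Borel, since each is defined by countably many inequalities that are linear in
the probabilities of Borel sets. So the formulas can be interpreted in $M^u$.

Map each strategy $\sigma_j$ to the pair consisting of $\sigma_j$ and the
hierarchy that $j$ has when playing $\sigma_j$ in $\bar M^K$. This map is
injective and, by the universal property of $M^u$, it preserves beliefs. So it
identifies $\bar M^K$ with a finite set of states of $M^u$ to which every
belief held in that set gives probability $1$. The induction in
Lemma~\ref{lem:transfer} now applies, with $M^u$ in (i) and (1) and this copy
of $\bar M^K$ in (ii) and (2). Claim (3) holds for the local reading of
$\Diamond$ because the copy lies inside $M^u$. The result follows as in the
proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:compare}]
We treat the approximate formulas first, omit the parameters, and use
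induction on $k$. The case $k=0$ is trivial. Suppose that $\GRAT_i^{k+1}$
holds at $\omega$, and let $\mu=\PR_i(\omega)$. Then $\RAT_i$ holds. Fix
$h\le k$ and a profile $\tau$ consistent with $\CRAT^h_{-i}$. By
Theorem~\ref{thm:finite}, $\tau\in X_h$. Let $l\in[h,k]$ be largest such that
$\tau\in X_l$, and let
\[
\theta=\bigwedge_{l<m\le k}\neg\GRAT^m_{-i}.
\]
By Theorem~\ref{thm:hp}, some state satisfies
$\GRAT^l_{-i}\land\play_{-i}(\tau)$. That state also satisfies $\theta$, since
$\tau\notin X_m$ for $l<m\le k$. So (\ref{eq:hp}) gives $\mu(\theta)>0$,
\[
\mu(\theta\land\neg\GRAT^l_{-i})\le\delta\,\mu(\theta),\qquad\text{and}\qquad
\mu(\play_{-i}(\tau))\ge\epsilon\,\mu(\theta).
\]
By the induction hypothesis, $\GRAT^m_{-i}$ implies $\CRAT^m_{-i}$, and hence
$\CRAT^h_{-i}$, whenever $l\le m\le k$. Thus $\neg\CRAT^h_{-i}$ implies
$\theta\land\neg\GRAT^l_{-i}$, and so
$\mu(\neg\CRAT^h_{-i})\le\delta\,\mu(\theta)$. Therefore
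\[
\mu(\CRAT^h_{-i}\land\play_{-i}(\tau))\ \ge\ (\epsilon-\delta)\,\mu(\theta)\
>\ K\delta\,\mu(\theta)\ \ge\ K\,\mu(\neg\CRAT^h_{-i}).
\]
This proves $\CRAT_i^{k+1}$. For the LPS formulas, use Theorem~\ref{thm:main}
in place of Theorem~\ref{thm:finite}. Now $\delta$ is infinitesimal and
$\epsilon$ is a positive real, so the last display holds for every real $K$.
\end{proof}

\end{document}
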